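\documentclass[aps,pre]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Degree Correlations of Every Order and the Integrity \\
of the Giant Component in Random Graph Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The giant component of a configuration model network carries degree-degree
correlations of all orders. We determine how much of its connectivity is
accounted for by the correlations up to a given order $h$. To this end the giant
component is rewired at random, while the degrees seen by every node in its
first $h$ shells are kept fixed. We obtain the exact abundance of every finite
tree in the rewired network, and show that it fragments at every order. For large
$h$, the fraction of nodes on finite components is asymptotic to
$A h \lambda^{2h}$, where $\lambda<1$ is the branching ratio of the finite
components of the original network. As the percolation threshold is approached,
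this fraction vanishes if and only if $h(\mu-1) \to \infty$, where $\mu$ is the
mean excess degree. Thus no fixed order, however high, holds the giant component
together near the threshold. We also show that the rewired network is connected
with an exponentially small probability, and give the rate at every order as an
explicit series.
\end{abstract}

\maketitle

\section{Introduction}

Transport, contagion and search on a sparse network are governed by its giant
component. The conditions for such a component to exist, and its size, are known
for Erd{\H o}s-R\'enyi (ER) networks \cite{ER} and for configuration model
networks \cite{MR,NSW}. Although these networks are uncorrelated, their giant
components are not. Correlations between adjacent nodes in connected random graphs
were studied by Bialas and Ole\'s \cite{BO}. Tishby, Biham, K\"uhn and Katzav
\cite{TBKK} derived the joint distribution of the degrees of a node and its
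neighbors on the giant component, and showed how to extend it to further shells.
Mizutaka and Hasegawa proved that the giant component is disassortative
\cite{MH1}, and calculated the correlation between two degrees at any distance
\cite{MH2}. The local limit of the giant component was established rigorously in
Refs.~\cite{BR,vdH}.

A central message of Ref.~\cite{TBKK} is that correlations of all orders are
needed to exclude finite trees from the giant component. It was supported by two
approximate calculations, one based on the degree distribution and one
including nearest-neighbor correlations. Both assign a positive fraction of the
nodes to finite components. This leaves open what happens at higher orders, how
fast the defect disappears, and which order is needed in a given network. Pair
correlations at large distance do not settle these questions, since they are
partly generated by correlations of shorter range.

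The natural tool is a maximum entropy ensemble in which the correlations up to a
given order are imposed. Hierarchies of this kind include the $dk$-series
\cite{dk}. We use the one based on neighborhood trees, which was introduced by
Bordenave and Caputo \cite{BC} and developed as a network null model in
Refs.~\cite{NeSt,PM}. Its lowest member is the ordinary configuration model, for
which exponential rates for the probability of connectivity are known
\cite{BBDW,BDH}. To our knowledge, the fragmentation of the giant component at the
higher levels has not been analyzed.

In this paper we carry out this analysis at all orders. Let $1-\sigma_h$ be the
fraction of nodes that end up on finite components when the giant component is
rewired with its correlations up to order $h$ preserved. Our key results are:
(i) an exact formula for the abundance of every finite tree,
Eq.~(\ref{eq:tree}), which implies that $\sigma_h<1$ for every $h$;
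(ii) the asymptotic law $1-\sigma_h \sim A h \lambda^{2h}$,
Eq.~(\ref{eq:main});
(iii) a necessary and sufficient condition on the order for $\sigma_h \to 1$
near the percolation threshold, Eq.~(\ref{eq:crit});
(iv) the exact exponential rate of the probability that the rewired network is
connected, Eq.~(\ref{eq:Ih}), which extends the known case $h=0$ to all orders.

The paper is organized as follows. Section~\ref{Sec:CM} collects the facts we use
about the configuration model. In Sec.~\ref{Sec:Ens} we construct the ensemble of
order $h$. Results (i)--(iv) are proved in Secs.~\ref{Sec:Fin}, \ref{Sec:High},
\ref{Sec:Crit} and \ref{Sec:Conn}, respectively. They are applied to specific
networks in Sec.~\ref{Sec:Ex} and discussed in Sec.~\ref{Sec:Sum}.

\section{The Configuration Model Network and its giant component}
\label{Sec:CM}

Consider $N$ nodes with prescribed degrees, whose stubs are paired uniformly at
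random. Self-loops and multiple edges are allowed. As $N \to \infty$, the
empirical degree distribution tends to $P(k)$ and its mean tends to
$c=\sum_k kP(k)<\infty$. The excess degree distribution is $q_k=(k+1)P(k+1)/c$,
and the generating functions are
\begin{equation}
G_0(s)=\sum_k P(k)s^k, \qquad G_1(s)=\sum_k q_k s^k=G_0'(s)/c .
\end{equation}
We assume that $\mu=G_1'(1)>1$, so that there is a giant component. We also assume
that $P(1)>0$, since otherwise the only finite trees are isolated nodes. Then
$G_1(u)=u$ has a unique solution $u \in (0,1)$, denoted by $1-\tilde g$ in
Ref.~\cite{TBKK}, and the giant component holds a fraction $g=1-G_0(u)$ of the
nodes. By convexity,
\begin{equation}
cu(1-u) \le g \le c(1-u).
\label{eq:g}
\end{equation}
Throughout the paper we write
\begin{equation}
\lambda=G_1'(u) \in (0,1), \qquad \phi(n)=1-u^n .
\end{equation}

By a {\it random branch} we mean a branching tree with offspring distribution
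$q_k$. A rooted tree $t$ has $|t|$ nodes, of which $Z_j(t)$ are at depth $j$. For
a random branch, the generating function of $Z_j$ is the $j$-fold iterate $f_j$ of
$G_1$, and $a_j=f_j(0)$ is the probability that $Z_j=0$. The probability that $x$
nodes have $x'$ children in total is denoted by $\Pi(x,x')$. We have
\begin{equation}
\sum_{x'} \Pi(x,x')u^{x'}=u^x, \qquad
0 \le u-f_j(s) \le \lambda^j (u-s) \quad (0 \le s \le u).
\label{eq:basic}
\end{equation}

We use two classical facts (Ref.~\cite{AN}, Secs.~I.11 and I.12). First, a random
branch conditioned to be finite is a branching tree with generating function
$G_1(us)/u$. Its size has mean $1/(1-\lambda)$ and finite variance. Second, the
limits
\begin{equation}
R(s)=\lim_{j \to \infty} \frac{u-f_j(s)}{\lambda^j} \quad (0 \le s<1), \qquad
\nu_x=\lim_{j \to \infty} \frac{{\rm Pr}(Z_j=x)}{\lambda^j} \quad (x \ge 1)
\label{eq:R}
\end{equation}
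exist and are finite. They satisfy $R(s)>0$ for $s<u$, $R(G_1(s))=\lambda R(s)$
and $\sum_x \nu_x s^x=R(0)-R(s)$.

We also use the local limit of the giant component \cite{BR,vdH}. Take a root
whose degree is drawn from $P(k)$, and attach an independent random branch to each
of its stubs. The number of nodes on the giant component with a given neighborhood
of fixed radius, divided by $N$, converges in probability to the probability that
this tree has that neighborhood and is infinite.

\section{Ensembles with Degree Correlations of a Given Order}
\label{Sec:Ens}

Fix an integer $h \ge 0$. The {\it inner tree} of a stub is the tree of
non-backtracking walks of at most $h$ steps that leave its node through one of the
other stubs. Its {\it outer tree} is the inner tree of its partner. The
{\it label} of the stub is the pair $(t,t')$ formed by its inner and outer trees,
taken up to isomorphism. The {\it type} of a node of degree $k$ is the list
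$b=(t_1,\dots,t_k)$ of the outer trees of its stubs, which we call its branches.
Away from short cycles, the type is the neighborhood of radius $h+1$. It records
the degrees of the node and of the nodes in its first $h$ shells, and it
determines the labels of all the stubs of the node.

The {\it ensemble of order} $h$ is obtained by cutting all the edges of the giant
component, and pairing the stubs labeled $(t,t')$ with those labeled $(t',t)$
uniformly at random \cite{BC,NeSt}. These are exactly the pairings that preserve
the type of every node. Indeed, suppose that the inner trees are preserved to depth
$j \le h$. Then so are the outer trees, by the pairing rule, and hence the inner
trees are preserved to depth $j+1$. The converse is immediate. The ensemble is
therefore the maximum entropy ensemble with the given types. For $h=0$ it is the
configuration model approximation of Ref.~\cite{TBKK}.

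Let $Q(t)$ be the distribution of a random branch truncated at depth $h$. By the
local limit, the number of nodes of type $b$ on the giant component, divided by
$N$, tends to
\begin{equation}
p(b)=P(k)\, \phi\Big(\sum_{i=1}^k Z_h(t_i)\Big) \prod_{i=1}^k Q(t_i).
\label{eq:p}
\end{equation}
Summing with the help of Eq.~(\ref{eq:basic}), we find that the number of stubs
labeled $(t,t')$, divided by $N$, tends to
\begin{equation}
e(t,t')=c\,Q(t)Q(t')\,\phi(x+y), \qquad x=Z_h(t'), \quad y=Z_h(t).
\label{eq:e}
\end{equation}
We call $x$ the {\it front count} and $y$ the {\it rear count} of the directed
edge.

Now explore the rewired network from a random node. A bounded number of steps uses
a bounded number of stubs, while every label of positive density is carried by a
number of stubs of order $N$. The exploration thus converges to a multi-type
branching process, and two explorations become independent, so that empirical
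frequencies converge in probability. This is the standard argument \cite{BC}. The
type of the root has distribution $p(b)/g$. The ratio of Eqs.~(\ref{eq:p}) and
(\ref{eq:e}) gives the following growth rule. On crossing an edge labeled
$(t,t')$, the type of the next node is found by adding one generation to $t'$. Each
of the $x$ nodes at depth $h$ receives a number of children drawn from $q_k$, and
an outcome with $x'$ children in total is reweighted by the factor
\begin{equation}
\frac{\phi(x'+y)}{\phi(x+y)} .
\label{eq:rule}
\end{equation}
Given the labels of the edges, these steps are independent for different edges.

We denote by $\sigma_h$ the probability that this process is infinite. Thus
$1-\sigma_h$ is the fraction of nodes of the rewired network that lie on components
of at most $n$ nodes, in the limit $N \to \infty$ followed by $n \to \infty$. The
giant component itself would give the value $\sigma=1$.

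\section{The Finite Components at a Given Order}
\label{Sec:Fin}

\subsection{The abundance of finite trees}

Let $T$ be a finite tree. Denote by $S_v$ the number of its nodes at distance
$h+1$ from the node $v$. Denote by $S_e$ the number of its nodes at distance $h$
from the nearer end of the edge $e$. When the exploration of $T$ enters $v$ through
$e$, the factor (\ref{eq:rule}) equals $\phi(S_v)/\phi(S_e)$. The root contributes
a factor $\phi(S_v)/g$, and the remaining factors are those of the original
branching tree. Every edge is crossed once. Hence the fraction of nodes on
components isomorphic to $T$ is
\begin{equation}
\pi_h(T)=\frac{\pi(T)}{g}\,
\frac{\prod_{v} \left(1-u^{S_v}\right)}{\prod_{e} \left(1-u^{S_e}\right)},
\label{eq:tree}
\end{equation}
where $\pi(T)$ is the corresponding fraction in the original network. If some $S_v$
vanishes, then $\pi_h(T)=0$. Otherwise all the $S_e$ are positive as well.

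It follows that the correlations of order $h$ remove precisely the trees of radius
at most $h$, namely those of diameter at most $2h$. All other trees of the original
network reappear with positive density. Since $\mu>1$, there is a $d \ge 2$ with
$q_d>0$. Trees with degrees $1$ and $d+1$ can have arbitrarily large diameter, so
$\sigma_h<1$ for every $h$.

As an example, take the path of $2h+2$ nodes. All the $S_v$ and $S_e$ equal $1$,
except that $S_e=2$ for the middle edge. This gives
$\pi_h=(h+1)(c/g)\,q_0^2 q_1^{2h}(1-u)/(1+u)$.

\subsection{Comparison with ordinary branching processes}

The rule (\ref{eq:rule}) couples all the nodes at the front. We now bound it by
rules in which they reproduce independently. For $0 \le s \le 1$ and $x \ge 1$,
\begin{equation}
\mathbb{E}\big[s^{x'}\big]=G_1(s)^x\, \frac{1-u^y w^x}{1-u^y u^x},
\qquad w=\frac{G_1(us)}{G_1(s)} .
\end{equation}
Two decreasing functions of the same random variable are positively correlated
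(Chebyshev's inequality). Thus $G_1(us) \ge G_1(u)G_1(s)$, and $u \le w \le 1$.
Moreover, for $y \ge y_* \ge 1$,
\begin{equation}
0 \le \ln \frac{1-u^y u^x}{1-u^y w^x}
=\int_u^w \frac{x u^y z^{x-1}}{1-u^y z^x}\,dz
\le x \int_u^w \frac{u^{y_*}}{1-u^{y_*} z}\,dz .
\end{equation}
We conclude that
\begin{equation}
H(s)^x \le \mathbb{E}\big[s^{x'}\big] \le G_1(s)^x, \qquad
H(s)=\sum_k q_k \frac{\phi(k+y_*)}{\phi(1+y_*)}\, s^k .
\label{eq:sand}
\end{equation}
The upper bound holds for all $y \ge 0$, and the lower bound for $y \ge y_*$. Note
that $H$ is a probability generating function.

Consider the whole subtree ahead of an edge labeled $(t,t')$. Let $F(t,t')$ be the
probability that it is finite, and let $X_n$ be the number of its nodes at depth
$h+n$, so that $X_0=x$. The number $X_n$ is the sum of the front counts of the
edges entering its nodes of depth $n$. These are extended independently, so given
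the first $n$ steps the mean of $s^{X_{n+1}}$ is at most $G_1(s)^{X_n}$. Taking
$s=u$ yields
\begin{equation}
F(t,t') \le u^x .
\label{eq:Fup}
\end{equation}
Next fix $s \in (u,1)$, for which $\rho=G_1(s)/s<1$. Since
$G_1(s)^{X} \le \rho s^{X}$ for $X \ge 1$, we obtain
\begin{equation}
{\rm Pr}(X_n>0 \mbox{ and the subtree is finite})
\le \mathbb{E}\big[s^{X_n};\,X_n>0\big] \le \rho^n s^x .
\label{eq:tail}
\end{equation}
Both bounds are uniform in $h$.

Applying Eq.~(\ref{eq:Fup}) to all the branches of the root gives
$1-\sigma_h \le [G_0(u)-G_0(f_h(u^2))]/g$. Using $G_0'(u)=cu$ with
Eqs.~(\ref{eq:g}) and (\ref{eq:basic}), we arrive at
\begin{equation}
0<1-\sigma_h \le u\lambda^h \qquad \mbox{for all } h \ge 0 .
\label{eq:univ}
\end{equation}

\section{The Limit of High Orders}
\label{Sec:High}

The bound (\ref{eq:univ}) uses only the fact that a finite component must
terminate far from the root. In reality it must terminate at two distant ends,
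which doubles the exponent. In this section $P(k)$ is fixed and $h \to \infty$.

\subsection{Decomposition of a finite component}

Call an edge {\it central} if both its counts are positive. A finite component has
diameter at least $2h+1$, so it has central edges. They form a subtree, which we
call the core. Assign each node of the component to the nearest node of the core. A
core node then receives itself and those of its branches that have $Z_h=0$. We
write
\begin{equation}
1-\sigma_h=L_h+M_h,
\end{equation}
where $L_h$ counts the nodes assigned to leaves of the core, and $M_h$ those
assigned to its other nodes.

A core node that is not a leaf has at least two branches with $Z_h>0$. We use
Eq.~(\ref{eq:p}) with $\phi \le 1$, and Eq.~(\ref{eq:Fup}). Each of two such
branches contributes $\mathbb{E}[u^{Z_h};Z_h>0]=u-a_h \le u\lambda^h$. A branch
whose nodes are being counted contributes at most $u/(1-\lambda)$, and any other
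branch contributes $u$. Therefore
\begin{equation}
M_h \le \frac{u^2\lambda^{2h}}{2g}
\left[G_0''(u)+\frac{u\,G_0'''(u)}{1-\lambda}\right]=O(\lambda^{2h}).
\label{eq:M}
\end{equation}

A leaf of the core has a single central edge, and the whole tree $t$ behind this
edge has height exactly $h$. Equation (\ref{eq:p}) gives
\begin{equation}
L_h=\frac{c}{g}\,\mathbb{E}\Big[\,|t|\,\phi(x)\,F(t,t');\
t \mbox{ has height } h\Big],
\label{eq:L}
\end{equation}
where $t$ and $t'$ are independent random branches, $t'$ is truncated at depth $h$,
and $x=Z_h(t')$. By Eq.~(\ref{eq:R}), the probability that $t$ has height $h$ is
\begin{equation}
a_{h+1}-a_h \sim (1-\lambda)R(0)\lambda^h .
\label{eq:height}
\end{equation}

\subsection{The size of the tree behind the edge}

We decompose $t$ along its first longest path, in the manner of Geiger
\cite{Geiger}. Take a random branch of height exactly $n \ge 1$. The probability
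that its root has $k$ children, of which the $i$th is the first to carry a subtree
of height $n-1$, is
\begin{equation}
q_k\, a_{n-1}^{i-1} a_n^{k-i}\, \frac{a_n-a_{n-1}}{a_{n+1}-a_n} .
\end{equation}
This is at most a constant times $q_k u^{k-1}$, and it tends to
$q_k u^{k-1}/\lambda$ as $n \to \infty$. The other $k-1$ subtrees are independent
random branches, conditioned to have height less than $n-1$ or less than $n$. These
conditions increase to the condition of being finite.

Iterating, we see that $|t|-1$ is a sum of $h$ independent terms, one for each
$n=1,\dots,h$. Their variances are bounded, and their means tend to
\begin{equation}
m=1+\frac{u\,G_1''(u)}{\lambda(1-\lambda)} .
\end{equation}
Hence $|t|/h \to m$ in mean, given that $t$ has height $h$. By
Eq.~(\ref{eq:Fup}), we have $\phi(x)F \le u^x$ for $x>0$ and $\phi(0)=0$, and the
mean of this bound is $O(\lambda^h)$. Replacing $|t|$ by $mh$ in Eq.~(\ref{eq:L})
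thus causes an error $o(h\lambda^{2h})$.

\subsection{The extinction probability ahead of the edge}

Given that $t$ has height $h$, the sequence $Z_h(t),Z_{h-1}(t),\dots$ converges in
distribution to a sequence of positive integers $Y_0,Y_1,\dots$. By
Eqs.~(\ref{eq:R}) and (\ref{eq:height}), its law is
\begin{equation}
{\rm Pr}(Y_0=y_0,\dots,Y_n=y_n)=
\frac{\nu_{y_n}\,\Pi(y_n,y_{n-1})\cdots\Pi(y_1,y_0)\,q_0^{y_0}}
{\lambda^n(1-\lambda)R(0)} .
\label{eq:Y}
\end{equation}
No probability is lost in the limit, because the numerators sum to
$R(a_n)-R(a_{n+1})=\lambda^n(1-\lambda)R(0)$. This is the reverse Galton-Watson
process of Esty \cite{Esty}. Given the $Y_j$, consider the Markov chain whose $j$th
step ($j=0,1,\dots$) leads from $x$ to $x'$ with probability
\begin{equation}
\Pi(x,x')\,\frac{\phi(x'+Y_j)}{\phi(x+Y_j)} .
\label{eq:chain}
\end{equation}
Let $F_\infty(x)$ be the probability that this chain, started at $x$, reaches $0$,
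averaged over the $Y_j$. The bounds (\ref{eq:Fup}) and (\ref{eq:tail}) hold for the
chain as well.

Fix $n$ and let $h>2n$. Call $t'$ {\it thin} if all its nodes at depth $h-n$ descend
from a single node at depth $n$. If $t'$ is not thin, two nodes at depth $n$ have
descendants at depth $h-n$, so
\begin{equation}
\mathbb{E}\big[u^x;\ t' \mbox{ is not thin}\big]
\le f_n''(u)\,(u-a_{h-2n})^2=O(\lambda^{2h}).
\end{equation}
Such trees are negligible in Eq.~(\ref{eq:L}).

Let $t'$ be thin with $x>0$, and let $v_0,\dots,v_n$ be the path from its root to
that single node. For $j<n$, the only node at depth $j$ that can have a positive
front count is $v_j$. Its rear count is the number of nodes at distance $h+1$ that
are reached through its parent. The tree $t$ supplies $Z_{h-j}(t)$ of these. A side
branch attached to $v_i$, with $i<j$, would have to reach depth
$h+1-j+2i \ge h-n$ in order to supply any, which thinness excludes. Therefore
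$X_0,\dots,X_n$ evolve exactly by Eq.~(\ref{eq:chain}), with $Z_{h-j}(t)$ in place
of $Y_j$.

By Eq.~(\ref{eq:tail}), extinction after step $n$ has probability at most
$\rho^n s^x$, both in the tree and in the chain. By Eq.~(\ref{eq:R}), the weights
$\lambda^{-h}{\rm Pr}(Z_h=x)s^x$, $x \ge 1$, converge to $\nu_x s^x$ together with
their sum. We may thus let $h \to \infty$ and then $n \to \infty$ in
Eq.~(\ref{eq:L}). Together with Eq.~(\ref{eq:M}), this proves our main result,
\begin{equation}
\lim_{h \to \infty} \frac{1-\sigma_h}{h\,\lambda^{2h}}=A, \qquad
A=\frac{c}{g}\,m\,(1-\lambda)R(0)\sum_{x \ge 1} \nu_x\,\phi(x)F_\infty(x).
\label{eq:main}
\end{equation}

It remains to show that $A>0$. Let $\eta(x)=u^x/\phi(x+1)$, which is a decreasing
function. When $Y_j=1$, a step of the chain preserves the mean of $\eta$, by
Eq.~(\ref{eq:basic}). For $Y_j>1$ the step is reweighted, relative to this case, in
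proportion to $\phi(x'+Y_j)/\phi(x'+1)$, which decreases with $x'$. By Chebyshev's
inequality the mean of $\eta$ can then only increase. The contribution of paths
that have not reached $0$ tends to zero by Eq.~(\ref{eq:tail}). Hence
$F_\infty(x)\eta(0) \ge \eta(x)$, and
$(1-u)u^x \le F_\infty(x) \le u^x$. Since $\sum_x \nu_x\phi(x)u^x=R(u^2)$, we obtain
\begin{equation}
(1-u)A_0 \le A \le A_0, \qquad A_0=\frac{c}{g}\,m\,(1-\lambda)R(0)R(u^2)>0 .
\label{eq:A}
\end{equation}

\section{The Vicinity of the Percolation Threshold}
\label{Sec:Crit}

Consider now a sequence of degree distributions with $\mu>1$ and
$G_1''(1) \le \beta<\infty$. Suppose that $q_k$ converges to a distribution $q_k^*$
with mean $1$ and $q_1^*<1$. Then $\mu \to 1$. Let the order $h$ vary along the
sequence in an arbitrary way. We show that
\begin{equation}
\sigma_h \to 1 \quad \mbox{if and only if} \quad h(\mu-1) \to \infty .
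\label{eq:crit}
\end{equation}
Below, $C$ denotes positive constants that do not vary along the sequence, and
whose value may change from line to line.

We have $q_0^*>0$, and $q_d^*>0$ for some $d \ge 2$. Thus $q_0$, $q_d$ and
$G_1''(q_0)$ are eventually bounded away from zero. The average of $G_1'$ over
$[u,1]$ equals $1$. It follows that both $1-\lambda$ and $\mu-1$ lie between
$(1-u)G_1''(u)/2$ and $(1-u)\beta/2$. Since $u \ge q_0$, the quantities
$1-\lambda$, $\mu-1$ and $1-u$ are comparable. Sufficiency in Eq.~(\ref{eq:crit})
now follows from Eq.~(\ref{eq:univ}).

To prove necessity, we pass to a subsequence on which $h(\mu-1) \le C$ and $h$ is
either constant or tends to infinity. We must bound $1-\sigma_h$ away from zero.

If $h$ is constant, we apply Eq.~(\ref{eq:tree}) to a fixed tree with degrees $1$
and $d+1$ and diameter at least $2h+1$. For this tree, $\pi(T)/c$ is bounded below.
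The numerator has one more factor than the denominator, and
$\phi(n)/(1-u) \to n$. Since $g \le c(1-u)$, the fraction $\pi_h(T)$ is bounded
below. In the rest of this section $h \to \infty$.

\subsection{Estimates for nearly critical branches}

Let an offspring distribution have mean at most $\bar\mu$, with $\bar\mu \ge 1$,
and give probability at least $\gamma$ to two or more children. For $k \ge 2$ one has
$1-(1-\epsilon)^k \le k\epsilon-\epsilon^2$. The probability $\epsilon_j$ of
surviving $j$ generations therefore satisfies
$\epsilon_{j+1} \le \bar\mu\epsilon_j-\gamma\epsilon_j^2$. This implies
$1/\epsilon_{j+1} \ge 1/(\bar\mu\epsilon_j)+\gamma/\bar\mu^2$, and so
\begin{equation}
\epsilon_j \le \frac{\bar\mu^{\,j+1}}{\gamma j} .
\label{eq:surv}
\end{equation}
For a random branch and $1 \le j \le h$, this bound and the usual moment formulas
give
\begin{equation}
1-a_j \le C/j, \qquad 1 \le \mathbb{E}[Z_j] \le C, \qquad
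\mathbb{E}[Z_j^2] \le Ch .
\label{eq:mom}
\end{equation}
Jensen's inequality, applied to the size-biased law of $Z_j$, then yields
\begin{equation}
\mathbb{E}\big[\,|t|;\ Z_h=0\big]
\ge \sum_{j \le h/2} \mathbb{E}\big[Z_j\, a_{h-j}^{Z_j}\big]
\ge \sum_{j \le h/2} a_{h-j}^{\,\mathbb{E}[Z_j^2]} \ge h/C .
\label{eq:bush}
\end{equation}

Call a branch {\it wide} if $\kappa h \le Z_j \le Kh$ for all $h-n \le j \le h$,
where $n=\lfloor \alpha h \rfloor$. We claim that the positive constants $\kappa$,
$K$ and $\alpha<1/2$ can be chosen so that
\begin{equation}
{\rm Pr}(\mbox{a random branch is wide}) \ge 1/(Ch).
\label{eq:wide}
\end{equation}
Put $\ell=h-n \ge h/2$. By Eq.~(\ref{eq:mom}), the events $Z_\ell<2\kappa h$ and
$Z_\ell>K'h$ each contribute at most $1/4$ to $\mathbb{E}[Z_\ell] \ge 1$, if
$\kappa$ is small and $K'$ is large. Hence $2\kappa h \le Z_\ell \le K'h$ with
probability at least $1/(2K'h)$. Given such a value of $Z_\ell$, the martingale
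$Z_{\ell+j}/\mu^j$ has variance at most $CnK'h$ at $j=n$. By Kolmogorov's
inequality, it stays within $\kappa h$ of its initial value with probability at
least $1/2$, if $\alpha$ is small. This proves Eq.~(\ref{eq:wide}), with
$K=C(K'+\kappa)$.

\subsection{A lower bound on the finite components}

Consider a node with two wide branches $t_1$ and $t_2$, whose other branches all
have $Z_h=0$. A node at depth $j<n$ in $t_1$ has rear count at least
$Z_{h-1-j}(t_2)$, which is at least $y_*=\lceil \kappa h \rceil$. The lower bound in
Eq.~(\ref{eq:sand}) therefore applies for $n$ steps.

For $k \ge 1$, the weight $\phi(k+y_*)/\phi(1+y_*)$ in $H$ lies between $1$ and
$(k+y_*)/(1+y_*)$, because $\phi$ is increasing and concave with $\phi(0)=0$. Thus
$H$ gives probability at least $q_d$ to two or more children, and its mean is at
most $\mu+\beta/(1+y_*) \le 1+C/h$. By Eq.~(\ref{eq:surv}), the process generated by
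$H$ survives $n$ generations with probability at most $C/h$. The subtree that starts
with $t_1$ is thus finite with probability at least $(1-C/h)^{Kh}$, which is bounded
below. The same holds, independently, for $t_2$.

In the density $p(b)/g$ of such a node, the factor $\phi/g$ is at least
$y_* u^{y_*}/c \ge h/(Cc)$. Here we used Eq.~(\ref{eq:g}) and $h(1-u) \le C$. The node
belongs to the core, and we count only the nodes on its short branches. Summing over
its degree $k$, over the positions of the two wide branches, and over the short branch
being counted, we obtain from Eqs.~(\ref{eq:bush}) and (\ref{eq:wide})
\begin{equation}
1-\sigma_h \ge \frac{1}{C}\cdot\frac{h}{c}\cdot\frac{1}{h^2}\cdot h
\sum_k P(k)\binom{k}{2}(k-2)\,a_h^{k-3}
=\frac{G_1''(a_h)}{2C} .
\end{equation}
Since $a_h \ge q_0$, the right hand side is bounded away from zero. This completes
the proof of Eq.~(\ref{eq:crit}).

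\section{The Probability of a Single Connected Component}
\label{Sec:Conn}

We return to fixed $P(k)$ and $h$, and ask how likely the rewired network is to be
connected. In this section only, we assume that every moment of the degree sequence
remains bounded as $N \to \infty$. We count connected networks by regarding them as
giant components of a larger network, an idea used at the level of degree sequences
in Ref.~\cite{BDH}. The count of all pairings follows Ref.~\cite{BC}.

Let the original network have $2E$ stubs and $N_k$ nodes of degree $k$. Outside the
giant component there are $2E_0$ stubs and $r_k$ nodes of degree $k$. On the giant
component there are $n_b$ nodes of type $b$ and $n_{tt'}$ stubs labeled $(t,t')$. The
number of pairings in the ensemble is
\begin{equation}
\Omega=\prod_{\{t,t'\}:\,t \ne t'} n_{tt'}!\ \prod_t (n_{tt}-1)!! .
\end{equation}
Let $\Omega_{\rm c}$ of them be connected. Both numbers depend only on the vector
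${\bf n}=(n_b)$, and we seek their ratio. The expected number of components of the
original network whose types are counted by ${\bf n}$ is exactly
\begin{equation}
\mathcal{N}({\bf n})=\frac{\prod_k N_k!}{\prod_k r_k!\,\prod_b n_b!}\;
\Omega_{\rm c}\,\frac{(2E_0-1)!!}{(2E-1)!!} .
\label{eq:count}
\end{equation}
The first factor chooses the nodes and their types. The remaining factors give the
probability that these nodes form a component with these types.

\subsection{Control of large neighborhoods}

Let $|b|$ be the number of nodes in the tree described by $b$, and let $W_j(v)$ be the
number of walks of $j$ steps from the node $v$. For $j \ge 1$,
\begin{equation}
\sum_v W_j(v)^3 \le \sum_v k_v^{3j}.
\end{equation}
To see this, write the left hand side as $2E$ times the mean of a product of $3j-1$
degrees, met along three random walks from a common stationary starting node, and
apply H\"older's inequality. It follows that $\sum_b n_b|b|^3 \le CN$ for a constant
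$C$. Also, there are at most $4^{i}$ types with $|b| \le i$. These two facts have two
consequences.

First, ${\bf n}$ can take only $e^{o(N)}$ values. Indeed, for any $i$, the counts of
the types with $|b| \le i$ take at most $(N+1)^{4^i}$ values. The other types, listed
with multiplicity, form an ordered forest of at most $CN/i^2$ nodes. Hence, with
probability tending to one, the observed vector ${\bf n}$ has probability
$e^{-o(N)}$. Since $\mathcal{N}({\bf n})$ lies between this probability and $N$, we
have $\ln \mathcal{N}({\bf n})=o(N)$.

Second, the inequality $z\ln(1/z) \le 2|b|z+e^{-2|b|}$ shows that the types with
$|b|>i$ contribute an amount to $\sum_b (n_b/N)\ln(n_b/N)$ that vanishes as
$i \to \infty$, uniformly in $N$. This sum therefore converges to
$\sum_b p(b)\ln p(b)$. The corrections to $\ln n!=n\ln n-n$ add up to $o(N)$, since
they are $O(\ln N)$ for each small type and $O(n_b)$ for each large one. The same
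arguments apply to the degrees. They also apply to the labels, because a node of type
$b$ has fewer than $|b|$ stubs, each with $|t|+|t'| \le |b|$.

\subsection{The exponential rate}

We now solve Eq.~(\ref{eq:count}) for $\Omega_{\rm c}$, and use
$2E_0/N \to cu^2$ and $r_k/N \to P(k)u^k$. The terms proportional to $N\ln N$ and the
linear terms of Stirling's formula cancel. We find that
$N^{-1}\ln(\Omega_{\rm c}/\Omega)$ converges in probability to $-I_h$, where
\begin{eqnarray}
-I_h &=& \frac{c}{2}\ln c-\frac{cu^2}{2}\ln(cu^2)
-\frac12\sum_{t,t'} e(t,t')\ln e(t,t')+\sum_b p(b)\ln p(b) \nonumber\\
&& -\sum_k P(k)\ln P(k)+\sum_k P(k)u^k\ln\big[P(k)u^k\big].
\end{eqnarray}
On inserting Eqs.~(\ref{eq:p}) and (\ref{eq:e}), most terms cancel. Those with $\ln c$
cancel because $\sum e(t,t')=c(1-u^2)$, and those with $\ln u$ because
$\sum_k kP(k)u^k=cu^2$. Those with $\ln P(k)$ cancel because the types of degree $k$
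have total density $P(k)(1-u^k)$. Those with $\ln Q$ cancel because
$\sum_b p(b)\sum_i \ln Q(t_i)=\sum e(t,t')\ln Q(t')$. We are left with
\begin{equation}
I_h=\frac{c}{2}\,\mathbb{E}\big[\phi(S')\ln\phi(S')\big]
-\mathbb{E}\big[\phi(S)\ln\phi(S)\big],
\end{equation}
where $S'$ and $S$ have the generating functions $f_h(s)^2$ and $G_0(f_h(s))$,
respectively.

For $0 \le z \le 1$ one has $(1-z)\ln(1-z)=\sum_{j \ge 2}(z^j-z)/[j(j-1)]$. With
$\Phi(z)=cz^2/2-G_0(z)$, this gives
$I_h=\sum_{j \ge 2}[\Phi(f_h(u^j))-\Phi(u)]/[j(j-1)]$. Since
$\Phi'(z)=c[z-G_1(z)]$, the probability that the rewired network is connected is
\begin{equation}
\frac{\Omega_{\rm c}}{\Omega}=e^{-NI_h+o(N)}, \qquad
I_h=c\sum_{j=2}^{\infty}\frac{1}{j(j-1)}
\int_{f_h(u^j)}^{u}\big[G_1(z)-z\big]\,dz .
\label{eq:Ih}
\end{equation}

As $G_1(z)>z$ for $z<u$, the rate is positive and strictly decreasing in $h$. Thus
every additional shell increases the probability of connectivity by an exponentially
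large factor. Near $u$ we have $G_1(z)-z \sim (1-\lambda)(u-z)$. Dominated
convergence, justified by Eq.~(\ref{eq:basic}), gives
\begin{equation}
\lim_{h \to \infty}\frac{I_h}{\lambda^{2h}}
=\frac{c(1-\lambda)}{2}\sum_{j=2}^{\infty}\frac{R(u^j)^2}{j(j-1)} .
\label{eq:Iasym}
\end{equation}

\section{Analysis of specific network models}
\label{Sec:Ex}

\subsection{Erd{\H o}s-R\'enyi networks}

For a Poisson degree distribution with $c>1$, we have $G_0(s)=G_1(s)=e^{-c(1-s)}$ and
$u=1-g$. Here $\lambda=c(1-g)$ is the mean degree of the finite components, and
$m=1/(1-\lambda)$. For $f_j(0) \le z \le u$, Eq.~(\ref{eq:basic}) gives
$G_1'(z) \ge \lambda\exp(-\lambda^{j+1})$. Multiplying these bounds over $j$, we find
that $e^{-\lambda/(1-\lambda)} \le R(s)/(u-s) \le 1$ for $s<u$.
Equations (\ref{eq:main}) and (\ref{eq:A}) become
\begin{equation}
1-\sigma_h \sim A\,h\,[c(1-g)]^{2h}, \qquad
g\,e^{-2\lambda/(1-\lambda)} \le \frac{A}{c(1-g)^2} \le 1 .
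\end{equation}
The two bounds merge for large $c$, where $A \sim ce^{-2c}$. In the opposite limit,
$c \to 1$, Eq.~(\ref{eq:crit}) states that the required order is $h \gg 1/(c-1)$.

\subsection{Configuration model networks with a Zipf degree distribution}

Let $P(k) \propto e^{-\alpha k}/k$ for $k \ge 1$, with $0<\alpha<\ln 2$. Then
$u=e^{\alpha}-1$, $G_1(s)=u/(1+u-s)$ and $\lambda=u$. The iterates are explicit:
\begin{equation}
\frac{u-f_h(s)}{1-f_h(s)}=u^h\,\frac{u-s}{1-s}, \qquad
R(s)=(1-u)\,\frac{u-s}{1-s} .
\end{equation}
With $m=(1+u)/(1-u)$ we obtain $A_0=(c/g)\,u^2(1-u)^2$, and
\begin{equation}
I_h \sim \frac{c}{2}\,(1-u)^3\,u^{2h+2}
\sum_{j=2}^{\infty}\frac{1}{j(j-1)}\left(\frac{1-u^{j-1}}{1-u^j}\right)^2 .
\end{equation}

\subsection{Configuration model networks with a ternary degree distribution}

Let the degrees $1$, $2$ and $3$ have probabilities $p_1$, $p_2$ and $p_3$, with
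$0<p_1<3p_3$. Then $u=p_1/(3p_3)$, $\lambda=2(p_1+p_2)/c$ and
$c[G_1(z)-z]=3p_3(u-z)(1-z)$. Writing $\delta_j=u-f_h(u^j)$, we find that at every order
\begin{equation}
I_h=\sum_{j=2}^{\infty}\frac{(3p_3-p_1)\,\delta_j^2+2p_3\,\delta_j^3}{2j(j-1)} .
\end{equation}

\section{Summary and Discussion}
\label{Sec:Sum}

We have turned the statement of Ref.~\cite{TBKK}, that correlations of all orders are
needed for the integrity of the giant component, into exact results at every order.
The correlations of order $h$ eliminate the trees of radius at most $h$, and no
others. The trees that remain hold a fraction of the nodes that is asymptotic to
$Ah\lambda^{2h}$. The chance of avoiding fragmentation altogether is exponentially
small in $N$, with a rate of order $\lambda^{2h}$.

Away from the percolation threshold, a few shells therefore account for nearly all of
the connectivity. The decay factor $\lambda^2$ per shell differs from the factor
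$\lambda/\mu$ per step that governs pair correlations \cite{MH2}. Near the threshold
both give a length of order $1/(\mu-1)$. Equation (\ref{eq:crit}) shows that an order
much larger than this length is both necessary and sufficient. In particular, the
limits $h \to \infty$ and $\mu \to 1$ do not commute.

Some questions remain open. The amplitude $A$ is expressed through the chain
(\ref{eq:chain}), and in terms of generating functions it is determined only to within
a factor $1-u$. We have not found the limiting dependence of $\sigma_h$ on $h(\mu-1)$.
Finally, $\sigma_h$ is the fraction of nodes on components of diverging size. It bounds
the relative size of the largest component of the rewired network from above, and we
have not proved that the two are equal. None of the results above relies on this
equality.

\begin{thebibliography}{99}

\bibitem{ER} P. Erd{\H o}s and A. R\'enyi,
Publ. Math. Inst. Hung. Acad. Sci. {\bf 5}, 17 (1960).

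\bibitem{MR} M. Molloy and B. Reed,
Random Struct. Algorithms {\bf 6}, 161 (1995);
Combin. Probab. Comput. {\bf 7}, 295 (1998).

\bibitem{NSW} M. E. J. Newman, S. H. Strogatz and D. J. Watts,
Phys. Rev. E {\bf 64}, 026118 (2001).

\bibitem{BO} P. Bialas and A. K. Ole\'s,
Phys. Rev. E {\bf 77}, 036124 (2008).

\bibitem{TBKK} I. Tishby, O. Biham, R. K\"uhn and E. Katzav,
Revealing the micro-structure of the giant component in random graph ensembles,
Phys. Rev. E {\bf 97}, 042318 (2018).

\bibitem{MH1} S. Mizutaka and T. Hasegawa,
Phys. Rev. E {\bf 98}, 062314 (2018).

\bibitem{MH2} S. Mizutaka and T. Hasegawa,
Emergence of long-range correlations in random networks, arXiv:2006.08132.

\bibitem{BR} B. Bollob\'as and O. Riordan,
J. Combin. Theory Ser. B {\bf 113}, 236 (2015), Theorem 25.

\bibitem{vdH} R. van der Hofstad,
The giant in random graphs is almost local, arXiv:2103.11733.

\bibitem{dk} P. Mahadevan, D. Krioukov, K. Fall and A. Vahdat, arXiv:cs/0605007;
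C. Orsini et al., Nat. Commun. {\bf 6}, 8627 (2015).

\bibitem{BC} C. Bordenave and P. Caputo,
Probab. Theory Relat. Fields {\bf 163}, 149 (2015).

\bibitem{NeSt} F. I. Stamm, M. Scholkemper, M. Strohmaier and M. T. Schaub,
Neighborhood structure configuration models, arXiv:2210.06843.

\bibitem{PM} A. Pluska and S. Malhotra,
On local limits of sparse random graphs: color convergence and the refined
configuration model, arXiv:2510.21392.

\bibitem{BBDW} S. Bhamidi, A. Budhiraja, P. Dupuis and R. Wu,
Rare event asymptotics for exploration processes for random graphs,
arXiv:1912.04714.

\bibitem{BDH} S. Bell, S. Donderwinkel and R. van der Hofstad,
The number and structure of connected graphs with a fixed degree sequence,
preprint.

\bibitem{AN} K. B. Athreya and P. E. Ney,
{\it Branching Processes} (Springer, New York, 1972).

\bibitem{Geiger} J. Geiger, J. Appl. Probab. {\bf 36}, 301 (1999).

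\bibitem{Esty} W. W. Esty, J. Appl. Probab. {\bf 12}, 574 (1975).

\end{thebibliography}

\end{document}
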